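# A short proof of posterior contraction in sparse linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the recovery theorem of Castillo, Schmidt-Hieber and van der Vaart for regression with sparse Laplace priors, together with its dimension bound and its oracle form. The main observation is that, for any data and any design, a draw from the posterior satisfies the constraint of the Dantzig selector with high probability. This takes a one-dimensional computation. Given a bound on the dimension, the rates for prediction and for the $\ell^1$-, $\ell^2$- and $\ell^\infty$-norms then follow by elementary algebra. The $\ell^\infty$-rate is obtained without two of the original restrictions.

## 1. Introduction

Suppose that we observe
$$
Y=X\beta+\varepsilon, \tag{1.1}
$$
with $X$ a fixed nonzero $n\times p$ matrix and $\varepsilon\sim\mathcal N(0,I_n)$. A model selection prior $\Pi$ draws a size from a distribution $\pi_p$ on $\{0,\dots,p\}$, then a uniformly random support of that size, and then independent Laplace coefficients on the support:
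$$
d\Pi(\beta)=\sum_{S\subset\{1,\dots,p\}}\frac{\pi_p(|S|)}{\binom p{|S|}}\Big(\frac\lambda2\Big)^{|S|}e^{-\lambda\|\beta\|_1}\,d\beta_S\otimes\delta_0(d\beta_{S^c}). \tag{1.2}
$$
We study the posterior $\Pi(\cdot\mid Y)$ when $Y$ is generated by a sparse vector $\beta^0$.

Following work on the sequence model [5], Castillo, Schmidt-Hieber and van der Vaart [4] proved that this posterior contracts at rates comparable to those of the LASSO, in four losses. They estimate the ratio in Bayes's formula once to bound the dimension, and a second time to obtain the prediction, $\ell^1$- and $\ell^2$-rates. Their $\ell^\infty$-rate is proved under the conditions of a Bernstein–von Mises theorem, which require a small $\lambda$. The matching selection threshold is deduced from that theorem by comparing the weights of neighbouring models.

We replace everything after the dimension bound by one fact. With high posterior probability,
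$$
\|X^t(Y-X\beta)\|_\infty\lesssim\|X\|\sqrt{\log p}, \tag{1.3}
$$
where $\|X\|$ is the largest column norm. The reason is that if the residual were strongly correlated with column $j$, then moving $\beta_j$ alone would greatly increase the posterior density. Inequality (1.3) is the constraint of the Dantzig selector [3]. A sparse vector that satisfies it is close to $\beta^0$, by the familiar arguments of [2] and, for the supremum norm, of Lounici [9].

For global minimizers of concave penalized least squares, the analogue of (1.3) is in Zhang and Zhang [12]. Dalalyan, Grappin and Paris [6] use integration by parts in a related way for a Laplace prior without atoms. We are not aware of an earlier statement of (1.3) for draws from a spike-and-slab posterior. Our dimension bound is a condensed version of the one in [4]. The use of Jensen's inequality for the denominator and the weight $\lambda/(2\bar\lambda)$ below both come from that paper.

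Among later treatments, Atchadé [1] extends the strategy of [4] to quasi-posteriors, and Ray and Szabó [11] extract exponential bounds from its proofs. Gao, van der Vaart and Zhou [7] obtain rates, including in $\ell^\infty$, for a different prior. Li, Golub and Lu [8] give a short contraction argument for Gaussian slabs, bounded signals and a strong penalty on the dimension. It uses a standard bound on projections of the noise, as does our Lemma 2.

Section 2 states the results, which contain Theorems 1, 2, 3 and 5 of [4]. The other theorems of that paper are neither used nor reproved. Section 3 gives self-contained proofs.

### 1.1. Notation

The support of $\beta$ is $S_\beta$. The supports of $\beta^0$ and of a comparison vector $\beta^*$ are $S_0$ and $S_*$, with sizes $s_0$ and $s_*$. Column $j$ of $X$ is $X_j$, and $\|X\|=\max_j\|X_j\|_2$.

Let $\mathbb P$ be the joint law under which $Y$ follows (1.1) with parameter $\beta^0$, and $\beta$ is then drawn from $\Pi(\cdot\mid Y)$. Thus
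$$
\mathbb P(\beta\in B)=\mathbb E_{\beta^0}\Pi(B\mid Y).
$$
A statement holds *with high probability* (w.h.p.) if its $\mathbb P$-probability tends to one as $p\to\infty$, uniformly in $\beta^0$, $\beta^*$, $X$ and the admissible $\lambda$. Constants hidden in $\lesssim$ depend only on $A_1,\dots,A_4$ below.

## 2. Main results

### 2.1. Prior

Throughout we impose the two conditions of [4]. The scale satisfies
$$
\frac{\|X\|}p\le\lambda\le2\bar\lambda,\qquad\bar\lambda=2\|X\|\sqrt{\log p}, \tag{2.1}
$$
and, for constants $A_1,\dots,A_4>0$,
$$
A_1p^{-A_3}\pi_p(s-1)\le\pi_p(s)\le A_2p^{-A_4}\pi_p(s-1),\qquad s=1,\dots,p. \tag{2.2}
$$
We abbreviate $\rho=\lambda/\bar\lambda$, so that $\rho\le2$.

### 2.2. Design matrix

The compatibility numbers, the smallest sparse singular value and the mutual coherence are
$$
\phi(S)=\inf\Big\{\frac{\|Xh\|_2|S|^{1/2}}{\|X\|\,\|h_S\|_1}:\|h_{S^c}\|_1\le7\|h_S\|_1,\ h_S\ne0\Big\},
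$$
$$
\overline\phi(s)=\inf_{0<|S_h|\le s}\frac{\|Xh\|_2|S_h|^{1/2}}{\|X\|\,\|h\|_1},\qquad
\widetilde\phi(s)=\inf_{0<|S_h|\le s}\frac{\|Xh\|_2}{\|X\|\,\|h\|_2},
$$
$$
\operatorname{mc}(X)=\max_{i\ne j}\frac{|X_i^tX_j|}{\|X_i\|_2\|X_j\|_2}.
$$
Empty infima are set to $1$, and a bound with a zero denominator is read as $+\infty$.

The functions $\overline\phi$ and $\widetilde\phi$ are nonincreasing. Cauchy–Schwarz and the choice of a unit vector give $\widetilde\phi\le\overline\phi\le1$. Also $\phi(S)\le1$, because a vector of independent random signs on $S$ has $\mathbb E\|Xh\|_2^2\le|S|\,\|X\|^2$. As in [4], put
$$
k=\Big(2+\frac3{A_4}+\frac{33\rho}{\phi(S_0)^2}\Big)s_0,\qquad\overline\psi=\overline\phi(k),\qquad\widetilde\psi=\widetilde\phi(k). \tag{2.3}
$$

### 2.3. Dimension, contraction and selection

**Theorem 1 (Dimension).** *For every $M>2$, w.h.p.*
$$
|S_\beta|\le s_0+\frac M{A_4}\Big(1+\frac{16\rho}{\phi(S_0)^2}\Big)s_0 .
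$$

The main result is the following.

**Theorem 2 (Recovery).** *There is a constant $M$, depending only on $A_1,\dots,A_4$, such that w.h.p.*
$$
\|X(\beta-\beta^0)\|_2\le\frac M{\overline\psi}\,\frac{\sqrt{s_0\log p}}{\phi(S_0)},
$$
$$
\|\beta-\beta^0\|_1\le\frac M{\overline\psi^{\,2}}\,\frac{s_0\sqrt{\log p}}{\|X\|\phi(S_0)^2},\qquad
\|\beta-\beta^0\|_2\le\frac M{\widetilde\psi^{\,2}}\,\frac{\sqrt{s_0\log p}}{\|X\|\phi(S_0)}.
$$
*Moreover, for all $c_0,d_0>0$ there is $M'$ such that, uniformly over $\beta^0$ with $\phi(S_0)\ge c_0$, $\widetilde\psi\ge c_0$ and $s_0\operatorname{mc}(X)\le d_0$, w.h.p.*
$$
\|\beta-\beta^0\|_\infty\le M'\frac{\sqrt{\log p}}{\|X\|}.
$$

In [4] the last assertion also requires $\lambda s_0\sqrt{\log p}/\|X\|\to0$ and $d_0<c_0^2(1+2/A_4)^{-1}/8$. Neither condition is needed here.

The first three assertions are the case $\beta^*=\beta^0$ of an oracle inequality. Define
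$$
r_*=\frac{s_*}{\phi(S_*)^2}+\frac{\|X(\beta^*-\beta^0)\|_2^2}{\log p}.
$$

**Theorem 3 (Recovery, oracle).** *There is a constant $M$, depending only on $A_1,\dots,A_4$, such that, uniformly over $\beta^0$ and $\beta^*$ with $s_*\le s_0$, w.h.p.*
$$
\|X(\beta-\beta^0)\|_2\le\frac{M\sqrt{r_*\log p}}{\overline\psi},\qquad
\|\beta-\beta^0\|_2\le\frac{M\sqrt{r_*\log p}}{\|X\|\widetilde\psi^{\,2}},
$$
$$
\|\beta-\beta^0\|_1\le\|\beta^*-\beta^0\|_1+\frac{Mr_*\sqrt{\log p}}{\|X\|\overline\psi^{\,2}}.
$$

This gives Theorem 3 of [4], since $\sqrt{r_*\log p}\le\|X(\beta^*-\beta^0)\|_2+\sqrt{s_*\log p}/\phi(S_*)$.

If $\beta_i=0$, then $|\beta_i^0|\le\|\beta-\beta^0\|_q$ for $q=1,2,\infty$. Hence w.h.p. $S_\beta$ contains every $i$ for which $|\beta^0_i|$ exceeds one of the three estimation bounds in Theorem 2. This is Theorem 5 of [4].

**Remark.** The dimension bound used in the proof of Theorem 3 in [4] has $33/A_4$ where (2.3) has $33$. The difference is harmless if $A_4\ge1$. For $A_4<1$, an extra argument is needed to obtain the theorems with (2.3) as printed, and we supply it at the end of Section 3.

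## 3. Proofs for Section 2

Replacing $(X,\beta,\lambda)$ by $(X/\|X\|,\ \|X\|\beta,\ \lambda/\|X\|)$, we may assume that $\|X\|=1$. Write $L=\log p$ and take $p$ large. Then $\bar\lambda=2\sqrt L$ and $1/p\le\lambda\le4\sqrt L$. None of the three lemmas needs a condition on the design.

**Lemma 1.** *For every $y\in\mathbb R^n$ and $\tau>0$,*
$$
\Pi\big(\beta:\|X^t(y-X\beta)\|_\infty\ge\lambda+\tau\mid y\big)\le2p\Big(1+\frac{2p^{A_3+2}}{A_1}\Big)e^{-\tau^2/2}.
$$

*Proof.* Fix $j$ and condition on the other coordinates, of which $s$, say, are nonzero. Let $f(u)$ and $G(u)$ be the values of
$$
\exp\big(-\tfrac12\|y-X\beta\|_2^2-\lambda\|\beta\|_1\big)\qquad\text{and}\qquad X_j^t(y-X\beta)
$$
when $\beta_j=u$. By (1.2), the conditional posterior law of $\beta_j$ is proportional to $f(0)\delta_0+wf(u)\,du$, where
$$
w=\frac\lambda2\,\frac{\pi_p(s+1)}{\pi_p(s)}\,\frac{s+1}{p-s}\ge\frac{A_1}{2p^{A_3+2}}.
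$$
Put $I=\int f$ and $B=\{u:G(u)\ge\lambda+\tau\}$. For $u\in B$ and $v\ge0$, expanding the square gives
$$
f(u+v)\ge f(u)\,e^{vG(u)-v^2/2-\lambda v}\ge f(u)\,e^{\tau v-v^2/2}.
$$
Taking $v=\tau$ and integrating over $u\in B$, we get $\int_Bf\le e^{-\tau^2/2}I$. If $0\in B$, taking $u=0$ and integrating over $v\ge\tau$, we get $f(0)\le e^{-\tau^2/2}I$.

The conditional probability of $B$ is therefore at most $(1+1/w)e^{-\tau^2/2}$. Shifting to the left gives the same bound for $\{G\le-\lambda-\tau\}$. Now sum over $j$. $\square$

**Lemma 2.** *With high probability, the following event $\mathcal T_0$ occurs: for all $h\in\mathbb R^p$,*
$$
\varepsilon^tXh\le N(h):=\bar\lambda\min\big\{\|h\|_1,\ |S_h|^{1/2}\|Xh\|_2\big\}.
$$

*Proof.* Let $P_S$ be the projection onto the span of the columns in $S$. Since $\mathbb Ee^{\|P_S\varepsilon\|_2^2/3}\le3^{|S|/2}$, the probability that $\|P_S\varepsilon\|_2^2>4|S|L$ for some $S$ is at most
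$$
\sum_{s\ge1}p^s\,3^{s/2}p^{-4s/3}\to0.
$$
Outside this event, the choice $S=S_h$ gives the second bound in the minimum. Singletons give $\|X^t\varepsilon\|_\infty\le\bar\lambda$, and hence the first. $\square$

We have $X^tX(\beta-\beta^0)=X^t\varepsilon-X^t(Y-X\beta)$. So Lemma 2 and Lemma 1 with $\tau^2=2(A_3+4)L$ show that w.h.p.
$$
\|X^tX(\beta-\beta^0)\|_\infty\lesssim\sqrt L. \tag{3.1}
$$

It remains to control the dimension. For a fixed $\beta^*$, write
$$
s=|S_\beta|,\qquad h=\beta-\beta^*,\qquad a=\|h_{S_*}\|_1,\qquad b=\|h_{S_*^c}\|_1,
$$
$$
x=\|Xh\|_2,\qquad Q=\big(x^2/4-N(h)\big)_+,\qquad\Delta=\|X(\beta^*-\beta^0)\|_2 .
$$
For Theorems 1 and 2 only the case $\beta^*=\beta^0$, $\Delta=0$ is needed.

**Lemma 3.** *Fix $0<\delta<A_4$. With high probability, either $s\le s_*$ or*
$$
(A_4-\delta)(s-s_*)L+Q\le(2+\delta)s_*L+\Delta^2+\frac\lambda4(5a-3b). \tag{3.2}
$$

*Proof.* Let $\Lambda_\beta=\exp\big((Y-X\beta^*)^tXh-x^2/2\big)$ be the likelihood ratio of $\beta$ to $\beta^*$. Then $d\Pi(\beta\mid Y)\propto\Lambda_\beta\,d\Pi(\beta)$.

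*Denominator.* Put $\kappa=\max(\lambda,1)$. Let $U$ be supported on $S_*$, with independent coordinates of density $\frac\kappa2e^{-\kappa|u|}$. Since $\lambda/\kappa\ge1/p$,
$$
\tfrac\lambda2e^{-\lambda|\beta^*_i+u|}\ge p^{-1}e^{-\lambda|\beta_i^*|}\cdot\tfrac\kappa2e^{-\kappa|u|}.
$$
Also $\mathbb E_U\log\Lambda_{\beta^*+U}=-\frac12\mathbb E_U\|XU\|_2^2\ge-s_*$. Keep only the term $S=S_*$ of (1.2), and use $\binom p{s_*}\le p^{s_*}$ and Jensen's inequality. For every $Y$ this gives
$$
\int\Lambda_\beta\,d\Pi(\beta)\ge D:=\pi_p(s_*)(ep^2)^{-s_*}e^{-\lambda\|\beta^*\|_1}.
$$

*Numerator.* Since $\mathbb E_{\beta^0}\Lambda_{\beta^0}=e^{\Delta^2}$, the event $\mathcal T=\mathcal T_0\cap\{\Lambda_{\beta^0}\le Le^{\Delta^2}\}$ occurs w.h.p. Because $\mathbb E_{\beta^0}[\Lambda_\beta/\Lambda_{\beta^0}]=1$, we have $\mathbb E_{\beta^0}[1_{\mathcal T}\Lambda_\beta]\le Le^{\Delta^2}$. On $\mathcal T$ we also have
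$$
\log\Lambda_\beta\le N(h)+\Delta x-x^2/2\le\Delta^2+N(h)-x^2/4.
$$
The better of the two bounds gives $\mathbb E_{\beta^0}[1_{\mathcal T}\Lambda_\beta]\le Le^{\Delta^2-Q}$.

*Markov's inequality.* Let $W(\beta)$ be the left side of (3.2) minus the right side. By the triangle inequality,
$$
\|\beta^*\|_1-\|\beta\|_1\le a-b=\tfrac14(5a-3b)-\tfrac14\|h\|_1 .
$$
Using $1_{\{W>0\}}\le e^W$ and Fubini's theorem, we obtain
$$
\begin{aligned}
\mathbb P(\mathcal T,\ s>s_*,\ W>0)
&\le D^{-1}\int_{s>s_*}e^{W(\beta)}Le^{\Delta^2-Q}\,d\Pi(\beta)\\
&\le L(ep^{-\delta})^{s_*}\sum_{|S|>s_*}\frac{\pi_p(|S|)\,p^{(A_4-\delta)(|S|-s_*)}}{\pi_p(s_*)\binom p{|S|}}\int\Big(\frac\lambda2\Big)^{|S|}e^{-\lambda\|h\|_1/4}\,d\beta_S\\
&\le L(4ep^{-\delta})^{s_*}\sum_{i\ge1}(4A_2p^{-\delta})^i .
\end{aligned}
$$
The last step uses (2.2) and the fact that each integral is at most $4^{|S|}$. The result is $O(Lp^{-\delta})$, uniformly. $\square$

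**Theorem 4 (Dimension, general form).** *For every $M>2$, w.h.p.*
$$
s\le s_*+\frac M{A_4}\Big(s_*+\frac{13\rho s_*}{\phi(S_*)^2}+\frac{\Delta^2}L\Big).
$$
*In particular, $s\lesssim r_*$ w.h.p.*

Theorem 1 follows by taking $\beta^*=\beta^0$.

*Proof.* We may assume that $\phi(S_*)>0$ and that (3.2) holds. Since $\rho/2\le1$,
$$
Q\ge\frac\rho2\Big(\frac{x^2}4-\bar\lambda(a+b)\Big)=\frac{\rho x^2}8-\frac\lambda2(a+b).
$$
Next, $7a-b\le7\sqrt{s_*}\,x/\phi(S_*)$. This is trivial if $b\ge7a$, and otherwise it follows from the definition of $\phi(S_*)$. Maximizing over $x$ and using $\lambda^2=4\rho^2L$, we find
$$
\frac\lambda4(5a-3b)-Q\le\frac{7\lambda\sqrt{s_*}}{4\phi(S_*)}\,x-\frac{\rho x^2}8\le\frac{49}2\,\frac{\rho s_*L}{\phi(S_*)^2}.
$$
Insert this in (3.2), with $\delta$ so small that $(2+\delta)/(A_4-\delta)\le M/A_4$. $\square$

*Proof of Theorem 3.* We work on the event where (3.1) holds and $s\lesssim r_*$. If $s_0=0$, then $\beta=\beta^*=\beta^0=0$ and there is nothing to prove, so let $s_0\ge1$. Suppose that
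$$
s+s_0\le k. \tag{3.3}
$$
If $A_4\ge1$, this holds w.h.p., by Theorem 4 with $\beta^*=\beta^0$ and $M=5/2$. Its possible failure for $A_4<1$ is treated below.

By (3.3), both $h=\beta-\beta^*$ and $\beta-\beta^0$ have at most $k$ nonzero coordinates. Since also $|S_h|\le s+s_*\lesssim r_*$, we have $\|h\|_1\lesssim\sqrt{r_*}\,x/\overline\psi$. Hence, by (3.1),
$$
x^2=h^tX^tX(\beta-\beta^0)+(Xh)^tX(\beta^0-\beta^*)\lesssim\sqrt L\,\|h\|_1+\Delta x\lesssim\frac{\sqrt{r_*L}}{\overline\psi}\,x .
$$
Thus $x\lesssim\sqrt{r_*L}/\overline\psi$, and consequently $\|h\|_1\lesssim r_*\sqrt L/\overline\psi^{\,2}$. The three assertions now follow from
$$
\|X(\beta-\beta^0)\|_2\le x+\Delta,\qquad\|\beta-\beta^0\|_1\le\|h\|_1+\|\beta^*-\beta^0\|_1,
$$
$$
\|\beta-\beta^0\|_2\le\|X(\beta-\beta^0)\|_2/\widetilde\psi,
$$
together with $\Delta\le\sqrt{r_*L}$ and $\widetilde\psi\le\overline\psi\le1$. $\square$

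*Proof of Theorem 2.* Only the supremum norm remains, and we may again take $s_0\ge1$. Let $h=\beta-\beta^0$. Every column satisfies $\|X_j\|_2\ge\widetilde\phi(1)\ge\widetilde\psi\ge c_0$, and the $\ell^1$-bound gives $\|h\|_1\lesssim s_0\sqrt L/c_0^4$ w.h.p. Separating the diagonal term of $(X^tXh)_j$ and using (3.1), we obtain
$$
c_0^2\|h\|_\infty\le\|X^tXh\|_\infty+\operatorname{mc}(X)\|h\|_1\lesssim\big(1+d_0/c_0^4\big)\sqrt L.\qquad\square
$$

*Completion of the proof of Theorem 3 when $A_4<1$.* Suppose that (3.3) fails, so that $m:=s+s_0>k$. Then $\phi(S_0)>0$ and $s-s_0>3s_0/A_4$. Put $r_0=s_0/\phi(S_0)^2$. In this part, $h,a,b,x,Q$ are taken relative to $\beta^0$.

Apply Lemma 3 at $\beta^0$ with $\delta=A_4/16$. We have $s_0<A_4(s-s_0)/3$, and hence $m\le2(s-s_0)$. So (3.2) yields
$$
\frac{A_4}8\,mL+Q\le\frac\lambda4(5a-3b).
$$
In particular $3b<5a$, so the definition of $\phi(S_0)$ gives $\|h\|_1\le3a\le3\sqrt{r_0}\,x$. Furthermore,
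$$
Q\ge x^2/4-2\sqrt{mL}\,x\ge x^2/8-8mL.
$$
It follows that $mL+x^2\lesssim\lambda\sqrt{r_0}\,x$, and therefore
$$
mL+x^2\lesssim\lambda^2r_0. \tag{3.4}
$$
Since $m>k\ge33\rho r_0$ and $\lambda^2=4\rho^2L$, inequality (3.4) forces $\rho\gtrsim1$. Hence $r_0\lesssim k<2s\lesssim r_*$. As $\lambda\le4\sqrt L$, it also gives
$$
x\lesssim\sqrt{r_0L},\qquad\|h\|_1\lesssim r_0\sqrt L.
$$
This proves the prediction bound and the $\ell^1$-bound.

For the $\ell^2$-bound we use Maurey's sampling argument, as in Oliveira's transfer principle [10]. Let $V$ be the average of $l=\lfloor k\rfloor$ independent vectors, each equal to $\|h\|_1\operatorname{sign}(h_j)e_j$ with probability $|h_j|/\|h\|_1$. Then $\mathbb EV=h$ and $|S_V|\le k$. Since $l\ge k/2\gtrsim r_0$,
$$
\widetilde\psi^{\,2}\|h\|_2^2\le\widetilde\psi^{\,2}\,\mathbb E\|V\|_2^2\le\mathbb E\|XV\|_2^2\le x^2+\frac{\|h\|_1^2}l\lesssim r_0L\lesssim r_*L .
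$$
As $\widetilde\psi\le1$, the $\ell^2$-bound follows. $\square$
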